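\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\HS}{\mathscr{H}}
\newcommand{\Hilb}{\mathcal{H}\mathit{ilb}}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title[Hilbert functors and Hilbert stacks of points]
{A direct proof of the algebraicity of Hilbert functors and
Hilbert stacks of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

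\begin{abstract}
We give a direct proof of Rydh's theorem that the Hilbert functor of points
of any separated algebraic stack is a separated algebraic space. No existence
theorem for Hilbert schemes or Weil restrictions is used, not even in the
affine case. The algebraicity of Hilbert stacks of points and of finite flat
Weil restrictions, for arbitrary algebraic stacks, is obtained afterwards
from the same charts.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\X$ be a separated algebraic stack over a scheme $S$, subject to no
finiteness condition. D.~Rydh proved that the Hilbert functor of points
$\Hilb^d_{\X/S}$ is a separated algebraic space~\cite[Thm.~4.1]{Rydh}. This
note contains a simpler proof, cf.\ Theorem~\eqref{T:functor}. The idea is to
begin with separatedness. A few lines of linear algebra show that the diagonal
of $\Hilb^d_{\X/S}$ is a closed immersion, and from then on \emph{every}
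morphism from a scheme to $\Hilb^d_{\X/S}$ is known to be representable. It
remains to write down enough families and to apply the infinitesimal criterion
for smoothness. We use the most naive families available: a multiplication
table of rank $d$, together with a map from the resulting finite scheme to an
affine chart of $\X$.

Separatedness of $\X$ cannot be dropped~\cite{LS}, but we use it only to see
that the Hilbert functor is open in the Hilbert stack. The charts make sense
for every $\X$. They yield the algebraicity of the Hilbert stack of points, of
Weil restrictions along finite flat morphisms and of the corresponding
Hom-stacks, cf.\ Theorems~\eqref{T:stack} and~\eqref{T:weil}. These results
are also due to Rydh~\cite[Thms.~4.4, 3.7 and 3.12]{Rydh}. We do not revisit
his full list of properties preserved by Weil restriction, nor his description
of \'etale families.

We now compare with the earlier proofs. T.~Ekedahl and R.~Skjelnes treat
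separated algebraic spaces by an argument which they credit to their
referee~\cite[Prop.~7.2, Cor.~7.3]{ES}. Both they and Rydh choose a
presentation $U\to\X$ and cover $\Hilb^d_{\X/S}$ by an open part of
$\Hilb^d_{U/S}$. Skjelnes follows the same pattern for Quot
functors~\cite{Sk}. This approach rests on two existence theorems. The source
of the covering has to be representable, which comes from the construction of
the Hilbert scheme of an affine scheme~\cite{Nori,GLS}. Its fibers, which are
Weil restrictions, have to be representable too. In~\cite{ES} this is quoted
from~\cite[\S7.6]{BLR}. In~\cite{Rydh} it is established in turn for affine
schemes, for schemes whose finite subsets have affine neighborhoods, and for
algebraic spaces. Our proof dispenses with both theorems, and all that takes
their place is the remark that multiplication tables are cut out by polynomial
equations, cf.\ Lemma~\eqref{L:tables}. A different route, which covers
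families of any dimension when $\X$ has finite diagonal, is taken by J.~Hall
and Rydh~\cite{HR}. It depends on Artin's criteria and on noetherian
approximation.

What is new here is the arrangement of the proof. The individual ingredients
are known. The statements of Lemmas~\eqref{L:diagonal} and~\eqref{L:open} are
in~\cite[Lem.~2.1, Prop.~1.9]{Rydh}, where the first serves only to check
separatedness. Schemes of multiplication tables occur
in~\cite[Lem.~4.2]{Rydh} and in the work of B.~Poonen, who relates them to the
Hilbert scheme of affine space~\cite[\S4]{Poonen}. They also occur in the
treatment of finite Hilbert stacks in~\cite[Criteria for
Representability]{Stacks}, which again builds on Weil restriction of algebraic
spaces. The lifting argument in Proposition~\eqref{P:charts} is the usual one
for spaces of sections, cf.\ \cite[\S7.6, Prop.~5]{BLR}
and~\cite[Prop.~3.5]{Rydh}. Realizing sections as an open part of a Hilbert
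functor is Grothendieck's idea~\cite[\S4]{FGA}, and it is applied to stacks
in~\cite{HR}.

None of these results is assumed below. Beyond the basic formalism of stacks,
we use three textbook facts, which are stated in Appendix~\ref{A:conventions}.
The proof of the main theorem is complete at the beginning of
Section~\ref{S:functor}.

\section{The Hilbert functor inside the Hilbert stack}

Fix a scheme $S$, an algebraic stack $\X$ over $S$ and an integer $d\geq 0$.
A subscript denotes base change, as in $\X_T=\X\times_S T$.

\begin{definition}
A \emph{family} over an $S$-scheme $T$ consists of a finite locally free
morphism $p\colon Z\to T$ of rank $d$ and an $S$-morphism $q\colon Z\to\X$. An
isomorphism $(Z_1,q_1)\to(Z_2,q_2)$ is a $T$-isomorphism
$\varphi\colon Z_1\to Z_2$ together with a $2$-isomorphism
$q_1\cong q_2\circ\varphi$. By descent, families form a stack $\HS^d_{\X/S}$,
the \emph{Hilbert stack}.

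A family is \emph{embedded} if $(q,p)\colon Z\to\X_T$ is a closed immersion.
Such a family is determined up to unique isomorphism by the corresponding
closed substack of $\X_T$. The substack of embedded families is therefore a
sheaf of sets, the \emph{Hilbert functor} $\Hilb^d_{\X/S}$.
\end{definition}

\begin{lemma}\label{L:diagonal}
The diagonal of $\Hilb^d_{\X/S}$ over $S$ is represented by closed immersions.
\end{lemma}

\begin{proof}
Let $Z_1,Z_2\subseteq\X_T$ be embedded families. By symmetry, it suffices to
show that the condition $(Z_1)_{T'}\subseteq(Z_2)_{T'}$ on $T$-schemes $T'$
defines a closed subscheme of $T$. We may take $T=\Spec A$ and $Z_1=\Spec C$,
where $C$ has a basis over $A$. Let $I\subseteq C$ be the ideal of
$Z_1\cap Z_2$. The condition holds over an $A$-algebra $A'$ exactly when $I$
maps to zero in $C\otimes_A A'$, that is, when $A\to A'$ kills the coordinates
of all elements of $I$.
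\end{proof}

\begin{lemma}\label{L:open}
If $\X\to S$ is separated, then $\Hilb^d_{\X/S}$ is open in $\HS^d_{\X/S}$.
\end{lemma}

\begin{proof}
Let $(Z,q)$ be a family over $T$. Since $Z$ is a scheme which is proper over
$T$ and $\X_T\to T$ is separated, the morphism $Z\to\X_T$ is representable and
proper. Hence $R=Z\times_{\X_T}Z$ is an algebraic space, proper over $T$, and
the diagonal $\delta\colon Z\to R$ is a closed immersion. Its ideal $\sJ$ is
of finite type, because $R$ is of finite type and $Z$ is of finite
presentation over $T$. The formation of $\sJ$ commutes with base change on
$T$, because $Z$ is flat over $T$.

A proper monomorphism is a closed immersion~\eqref{F:mono}. So the family is
embedded over $T'\to T$ if and only if $\delta_{T'}$ is an isomorphism, that
is, if and only if $\sJ_{T'}=0$. By Nakayama's lemma, this says that $T'\to T$
avoids the image of $\Supp\sJ$. This image is closed since $R\to T$ is proper.
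\end{proof}

\section{Charts given by multiplication tables}

In this section $S=\Spec\Lambda$ is affine.

\begin{definition}
For an affine $S$-scheme $U=\Spec B$, let $F_U(T)$ be the set of isomorphism
classes of triples $(Z,e,u)$, where $p\colon Z\to T$ is finite locally free of
rank $d$, where $e=(e_1,\dots,e_d)$ is a basis of $p_*\sO_Z$, and where
$u\colon Z\to U$ is an $S$-morphism. Because of the basis, a triple has no
non-trivial automorphisms.
\end{definition}

\begin{lemma}\label{L:tables}
The functor $F_U$ is an affine scheme. It is of finite type (resp.\ of finite
presentation) over $S$ if $U$ is.
\end{lemma}

\begin{proof}
Write $B=\Lambda[x_\alpha]/(r_\beta)$, with arbitrary index sets. A triple is
the same as a collection of elements $c_{ijk}$, $a_k$, $y_{\alpha k}$ of
$\Gamma(T,\sO_T)$ such that the formulas
\[
e_ie_j=\sum_k c_{ijk}e_k,\qquad 1=\sum_k a_ke_k,\qquad
u^*x_\alpha=\sum_k y_{\alpha k}e_k
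\]
define a commutative, associative, unital algebra in which the $u^*x_\alpha$
satisfy the relations $r_\beta$. These conditions are polynomial equations
over $\Lambda$. Each generator $x_\alpha$ contributes $d$ variables and each
relation $r_\beta$ contributes $d$ equations.
\end{proof}

A morphism $f\colon U\to\X$ induces a morphism $F_U\to\HS^d_{\X/S}$, given by
$(Z,e,u)\mapsto(Z,f\circ u)$. Fix a set $\mathcal U$ of smooth morphisms
$U\to\X$ with affine source such that each finite subset of $|\X|$ lies in the
image of one of them. For instance, take the finite disjoint unions of members
of a smooth covering of $\X$ by affine schemes.

\begin{proposition}\label{P:charts}
Let $\M\subseteq\HS^d_{\X/S}$ be an open substack whose diagonal is
representable. For $U\in\mathcal U$, let $V_U\subseteq F_U$ be the open
subscheme lying over $\M$. Then $\coprod_{U\in\mathcal U}V_U\to\M$ is smooth
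and surjective. In particular, $\M$ is an algebraic stack.
\end{proposition}

\begin{proof}
Let $T\to\M$ correspond to a family $(Z,q)$. Working locally on $T$, we may
take $T=\Spec A$ and $Z=\Spec C$, where $C$ has a basis over $A$. By the
hypothesis on the diagonal, $P_U=T\times_\M V_U$ is an algebraic space. A point
of $P_U$ over an $A$-algebra $A'$ is a basis of $C\otimes_A A'$ together with
a lifting of $Z_{A'}\to\X$ to $U$. Thus
\begin{equation}\label{E:fiber}
P_U(A')=\mathrm{GL}_d(A')\times
\Hom_Z\bigl(\Spec(C\otimes_A A'),\,Z\times_\X U\bigr).
\tag{$*$}
\end{equation}
Here $Z\times_\X U$ is an algebraic space which is smooth over $Z$.
Consequently both factors in~\eqref{E:fiber} commute with filtered colimits in
$A'$, and both take surjections with nilpotent kernel to surjections. Hence
$P_U\to T$ is smooth~\eqref{F:smooth}.

Let $\Spec k\to T$ be a point with $k$ algebraically closed. Choose
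$U\in\mathcal U$ whose image contains that of the finite scheme $Z_k$. Then
$Z_k\times_\X U\to Z_k$ is smooth and surjective. It has a section over
$(Z_k)_{\mathrm{red}}$, which is a finite sum of copies of $\Spec k$, and by
smoothness this section extends to $Z_k$. So $P_U(k)\neq\emptyset$
by~\eqref{E:fiber}.
\end{proof}

\section{Algebraicity of the Hilbert functor}\label{S:functor}

\begin{theorem}\label{T:functor}
For every scheme $S$ and every separated algebraic stack $\X\to S$, the
functor $\Hilb^d_{\X/S}$ is an algebraic space, separated over $S$.
\end{theorem}

\begin{proof}
The assertion is local on $S$, so let $S$ be affine. By
Lemmas~\eqref{L:diagonal} and~\eqref{L:open}, Proposition~\eqref{P:charts}
applies to $\M=\Hilb^d_{\X/S}$. This sheaf of sets is thus an algebraic stack,
hence an algebraic space~\eqref{F:space}. Its diagonal is a closed immersion
by Lemma~\eqref{L:diagonal}.
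\end{proof}

\begin{remark}
Fact~\eqref{F:space} serves to pass from a smooth presentation to an \'etale
one, a step which is implicit in~\cite{Rydh} as well. If $\X$ is an algebraic
space or a Deligne--Mumford stack, even this can be avoided. Choose the
morphisms $U=\Spec B\to\X$ to be \'etale. For $b\in B^d$, let
$V_{U,b}\subseteq V_U$ be the closed subscheme where $u^*b_i=e_i$ for all $i$.
Its fiber over $T$ is the open subfunctor of the second factor
of~\eqref{E:fiber} on which the $u^*b_i$ form a basis, so
$V_{U,b}\to\Hilb^d_{\X/S}$ is \'etale. These morphisms are jointly surjective.
Indeed, a lifting $Z_k\to U_k$ of an embedded family is a closed immersion, so
$B$ spans $\Gamma(Z_k,\sO_{Z_k})$ over $k$. For $\X=U$ they are open
immersions, and we recover the existence theorem of~\cite{Nori,GLS}.
\end{remark}

\section{Algebraicity of the Hilbert stack and of Weil restriction}

We now allow $\X$ to be non-separated. By Proposition~\eqref{P:charts}, only
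the diagonal of the Hilbert stack needs attention, and
Theorem~\eqref{T:functor} will take care of it.

\begin{definition}
Given $Z\to T$ and an algebraic stack $W\to Z$, the \emph{Weil restriction}
$\R_{Z/T}(W)$ is the stack whose objects over a $T$-scheme $T'$ are the
sections of $W_{T'}\to Z_{T'}$.
\end{definition}

Consider a $T$-morphism between two schemes which are finite locally free of
rank $d$ over $T$. The locus in $T$ where it is an isomorphism is the
non-vanishing locus of a determinant. It is therefore open, and affine
over~$T$. We use this twice.

\begin{lemma}\label{L:sections}
Let $Z\to T$ be a finite locally free morphism of schemes of rank $d$ and let
$W\to Z$ be an algebraic stack. There is an affine open immersion
$\R_{Z/T}(W)\to\HS^d_{W/T}$. If $W$ is an algebraic space, separated over $Z$,
then $\R_{Z/T}(W)$ is an algebraic space, separated over $T$.
\end{lemma}

\begin{proof}
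Sending a section $s$ to the family $(Z_{T'},s)$ identifies $\R_{Z/T}(W)$ with
the full substack of families $(Z'\to T',\,Z'\to W)$ for which the induced
morphism $Z'\to Z_{T'}$ is an isomorphism. This gives the first claim. In the
separated case, sections are closed immersions. Then $\R_{Z/T}(W)$ is open in
$\Hilb^d_{W/T}$, and Theorem~\eqref{T:functor} applies.
\end{proof}

\begin{theorem}\label{T:stack}
Let $\X$ be any algebraic stack over a scheme $S$.
\begin{enumerate}
\item[(i)] The stack $\HS^d_{\X/S}$ is algebraic.
\item[(ii)] Each of the following properties passes from $\X\to S$ to
$\HS^d_{\X/S}\to S$: being quasi-compact, quasi-separated, locally of finite
type or locally of finite presentation; having separated, affine or
quasi-affine diagonal.
\end{enumerate}
\end{theorem}

\begin{proof}
We may take $S$ affine. Given two families $Z_1$ and $Z_2$ over $T$, put
\[
W=Z_1\times_{\X_T}Z_2.
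\]
The morphism $W\to Z_1\times_T Z_2$ is a base change of the diagonal of
$\X\to S$. An isomorphism between the two families is a section of $W\to Z_1$
whose composite with $W\to Z_2$ is invertible. The sheaf $\mathcal I$ of
isomorphisms therefore admits an affine open immersion
\[
\mathcal I\longrightarrow\R_{Z_1/T}(W).
\]

(i) By Proposition~\eqref{P:charts}, it is enough to show that
$\R_{Z_1/T}(W)$ is an algebraic space. If $\X$ is an algebraic space, then
$W\to Z_1\times_T Z_2$ is a monomorphism, so $W\to Z_1$ is separated and
Lemma~\eqref{L:sections} applies. This proves~(i) for all algebraic spaces
over all base schemes. For arbitrary $\X$, the fiber product $W$ is an
algebraic space, so we now know that $\HS^d_{W/T}$ is algebraic. Its open
substack $\R_{Z_1/T}(W)$ is a sheaf of sets, hence an algebraic
space~\eqref{F:space}.

(ii) The stack $\HS^d_{\X/S}$ has the presentation $\coprod F_U$, and if $\X$
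is quasi-compact then a single $U$ suffices. So Lemma~\eqref{L:tables} settles
quasi-compactness and the two local finiteness conditions. The other
properties concern the diagonal. For these we may assume that $T$ is affine
and that $\sO_{Z_1}$ has a basis. Writing $\R=\R_{Z_1/T}$, it suffices to
check that $\R(W)$ inherits each of the following properties from $W$.

\emph{Separated.} This is Lemma~\eqref{L:sections}.

\emph{Quasi-compact.} The space $\R(W)$ is affine over $\HS^d_{W/T}$, which we
have just seen to be quasi-compact.

\emph{Quasi-separated.} Two sections over an affine $T$-scheme $T'$ have a
quasi-compact equalizer $E$. The corresponding base change of the diagonal of
$\R(W)$ is the Weil restriction of $E$ to $T'$, which is quasi-compact by the
previous case.

\emph{Affine.} Form $F_W$ over the base $T$. Then $\R(W)$ is the closed
subscheme of $F_W$ where the multiplication table equals that of $Z_1$.

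\emph{Quasi-affine.} Let $W$ be open in an affine $Z_1$-scheme $W'$. As
$Z_1\to T$ is universally closed, $\R(W)$ is open in the affine scheme
$\R(W')$. It is also quasi-compact.
\end{proof}

\begin{theorem}\label{T:weil}
Let $Z\to T$ be a finite locally free morphism of algebraic spaces. If $W$ is
an algebraic stack (resp.\ an algebraic space) over $Z$, then $\R_{Z/T}(W)$ is
an algebraic stack (resp.\ an algebraic space). In particular,
$\mathscr{H}om_T(Z,\Y)=\R_{Z/T}(Z\times_T\Y)$ is algebraic for every algebraic
stack $\Y$ over $T$.
\end{theorem}

\begin{proof}
The assertion is \'etale-local on $T$, so we may assume that $T$ is a scheme
and that the rank $d$ is constant. By Lemma~\eqref{L:sections} and
Theorem~\eqref{T:stack}, the stack $\R_{Z/T}(W)$ is open in the algebraic
stack $\HS^d_{W/T}$. If $W$ is an algebraic space, then $\R_{Z/T}(W)$ is a
sheaf of sets and~\eqref{F:space} applies.
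\end{proof}

\appendix
\section{Conventions and standard facts}\label{A:conventions}

Our terminology is that of~\cite{Stacks}. ``Representable'' means
representable by algebraic spaces. An algebraic stack is an fppf stack with
representable diagonal which receives a smooth surjection from a scheme. It is
separated if its diagonal is proper. Neither spaces nor stacks are assumed to
be quasi-separated. Working with the \'etale topology, as
in~\cite[App.~A]{Rydh}, leads to the same
objects~\cite[Tags 076M, 076V]{Stacks}. We have used the following three
results.

\begin{fact}[{\cite[Tags 04AK, 04AM]{Stacks}}]\label{F:smooth}
An algebraic space $P$ over a ring $A$ is smooth if and only if the functor
$A'\mapsto P(A')$ on $A$-algebras commutes with filtered colimits and takes
surjections with nilpotent kernel to surjections.
\end{fact}

\begin{fact}[{\cite[Tag 05W8]{Stacks}, cf.\ \cite[Cor.~18.12.6]{EGA}}]
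\label{F:mono}
A proper monomorphism of algebraic spaces is a closed immersion. By base
change, the same holds for representable morphisms of algebraic stacks.
\end{fact}

\begin{fact}[{\cite[Tag 04SZ]{Stacks}, cf.\ \cite[Cor.~8.1.1]{LMB}}]
\label{F:space}
An algebraic stack whose objects have no non-trivial automorphisms is an
algebraic space.
\end{fact}

\end{document}
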